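\documentclass{article}
\usepackage[OT2,T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection.}{3pt}{}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\im}{\operatorname{im}}
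\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\mathit{Aut}^0_{X/B}}
\newcommand{\Pz}{\mathit{Pic}^0_{X/B}}
\renewcommand{\phi}{\varphi}

\title{Which Shafarevich--Tate twists are K\"ahler?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi\colon X\to B$ be a Lagrangian fibration of a compact hyperk\"ahler manifold, with Shafarevich--Tate group $\Sha$. Abasheva proved that the twist $X^\phi$ is K\"ahler if $\phi$ is torsion modulo the identity component of $\Sha$. We decide, for every $\phi\in\Sha$, whether $X^\phi$ is K\"ahler, projective, Moishezon or of Fujiki class $\mathcal C$. A twist is K\"ahler if and only if no effective curve on it is homologous to zero. Equivalently, the discrete invariant of $\phi$ lies inside a certain bounded rational polytope, so only finitely many components of $\Sha$ give K\"ahler twists. A twist is of class $\mathcal C$ if and only if its smooth fiber is not homologous to zero. In every dimension $2n\ge4$ we find projective twists by classes of infinite order, and Moishezon twists which are not K\"ahler.
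\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definitions}

Throughout the paper $X$ is a compact irreducible hyperk\"ahler manifold of dimension $2n$, and $\pi\colon X\to B$ is a Lagrangian fibration over a normal base. We assume nothing about the singular fibers, and we do not need $B$ to be smooth. We write $X_U=\pi^{-1}(U)$, and $B^\circ\subset B$ is the locus over which $\pi$ is smooth. A curve is \emph{vertical} if it lies in a fiber. ``Homologous to zero'' refers to rational homology.

\begin{definition}[\cite{AR,Ab}]
Let $\Aut$ be the image of the exponential map from the sheaf $\pi_*T_{X/B}$ of vertical vector fields to the sheaf of automorphisms of $X$ over $B$, and let $\Gamma$ be the kernel. The \emph{Shafarevich--Tate group} is $\Sha=H^1(B,\Aut)$. Regluing the open sets $X_{U_i}$ along a cocycle $(\phi_{ij})$ which represents $\phi\in\Sha$ gives the \emph{twist} $\pi^\phi\colon X^\phi\to B$.
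\end{definition}

A twist is a compact holomorphic symplectic manifold, and it has the same fibers and the same sheaves $R^k\pi_*\Z$ as $X$. On any twist, $\eta$ denotes the pullback of a fixed very ample class on $B$.

The image $\Sha^0\subset\Sha$ of $H^1(B,\pi_*T_{X/B})\simeq\CC$ is the identity component, and we call its cosets the \emph{components} of $\Sha$. Twists by elements of $\Sha^0$ are called \emph{Shafarevich--Tate deformations}. Let $\Sha'$ be the group of classes which are torsion modulo $\Sha^0$.

\subsubsection{The discrete invariant.}
Put $N=H^0(B,R^2\pi_*\R)$, and let
$$
d_2\colon N\to H^2(B,R^1\pi_*\R)
$$
be the differential of the Leray spectral sequence. Some Shafarevich--Tate deformation of $X$ is projective. Fix an ample line bundle $H$ on it, with class $h\in N$. Every $\xi\in N$ restricts to a smooth fiber as a multiple $\lambda(\xi)h$ of $h$ \cite[6.0.2]{Ab}, and this defines a rational linear form $\lambda$ on $N$.

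We have $\Sha/\Sha^0=H^2(B,\Gamma)$, and contraction with $h$ identifies $\Gamma\otimes\Q$ with $R^1\pi_*\Q$ \cite[\S2.2]{Ab}. So each $\phi\in\Sha$ has an invariant $\overline\phi\in H^2(B,R^1\pi_*\Q)$, which vanishes exactly when $\phi\in\Sha'$.

\begin{definition}
The \emph{K\"ahler polytope} of $\pi$ is the set $P=-d_2(\A)$, where
$$
\A=\{\xi\in N\mid \lambda(\xi)=1,\ \ \xi\cdot C>0\text{ for every vertical curve }C\}.
$$
\end{definition}

A different choice of $H$ rescales $P$ and $\overline\phi$ by the same factor.

\subsection{Statement of the results}

Shafarevich--Tate deformations were shown to be K\"ahler by Abasheva and Rogov \cite{AR} under a genericity assumption, and by Soldatenkov and Verbitsky \cite{SV} in general. The strongest results known to us are those of Abasheva \cite[Theorems A and E]{Ab}. She proves that $X^\phi$ is K\"ahler if $\overline\phi=0$. If moreover $X$ is projective, such a twist is projective exactly when $\phi$ is torsion. In the other direction, she shows that $X^\phi$ is not of Fujiki class $\mathcal C$ (that is, not bimeromorphic to a compact K\"ahler manifold) if $\overline\phi\notin\im d_2$. These results leave open the classes with $0\ne\overline\phi\in\im d_2$. We give necessary and sufficient conditions on the whole of $\Sha$.

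\begin{theor}[\ref{proof A}]\label{thm A}
The set $P$ is the interior of a compact convex rational polytope in the vector space $\im d_2$, and $0\in P$. For every $\phi\in\Sha$ the following are equivalent:
\begin{enumerate}
\item $X^\phi$ is K\"ahler;
\item $\overline\phi\in P$;
\item no non-zero effective $1$-cycle on $X^\phi$ is homologous to zero.
\end{enumerate}
The classes satisfying these conditions form a finite union of components of $\Sha$. Moreover, $X^{r\phi}$ is K\"ahler for infinitely many integers $r$ if and only if $\phi\in\Sha'$.
\end{theor}

We construct the K\"ahler form directly, without using the K\"ahlerness theorems of \cite{AR,SV,Ab}. Condition (3) should be compared with the criterion of Harvey and Lawson \cite{HL}, where the obstruction is a positive current. For twists the obstruction is always supported on a finite set of curves which does not depend on $\phi$.

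\subsubsection{} The second theorem contains the converse of \cite[Theorem E]{Ab}.

\begin{theor}[\ref{proof B}]\label{thm B}
For every $\phi\in\Sha$ the following are equivalent:
\begin{enumerate}
\item $X^\phi$ is of Fujiki class $\mathcal C$;
\item $\overline\phi\in\im d_2$;
\item a smooth fiber of $\pi^\phi$ is not homologous to zero;
\item for some $r>0$ the twist $X^{r\phi}$ is bimeromorphic over $B$ to a Shafarevich--Tate deformation of $X$.
\end{enumerate}
If $b_3(X)=0$, these conditions hold for all $\phi$. If they fail, then $n\ge2$ and $\eta^2=0$ in $H^4(X^\phi,\Q)$.
\end{theor}

By \cite[Theorem D]{Ab}, condition (2) is also equivalent to $b_2(X^\phi)=b_2(X)$. For Bogomolov--Guan manifolds, the vanishing of $\eta^2$ was found by Kurnosov and R\'ios Ortiz \cite{KR}. Criteria of this kind for elliptic fibrations go back to Miyaoka \cite{Mi}; see \cite{Na2,CHL,Lin} for higher dimensions.

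\subsubsection{} The algebraic twists are cut out by one further linear condition.

\begin{theor}[\ref{proof C}]\label{thm C}
Assume that $X$ is projective. There is a natural linear map
$$
s\colon\im d_2\cap H^2(B,R^1\pi_*\Q)\to\Sha\otimes\Q,\qquad \overline{s(x)}=x,
$$
such that the following holds for every $\phi\in\Sha$.
\begin{enumerate}
\item $X^\phi$ is Moishezon if and only if $\overline\phi\in\im d_2$ and $\phi\otimes1=s(\overline\phi)$.
\item $X^\phi$ is projective if and only if $\overline\phi\in P$ and $\phi\otimes1=s(\overline\phi)$.
\end{enumerate}
In each component of $\Sha$ with $\overline\phi\in\im d_2$, the classes of Moishezon twists form exactly one coset of the torsion subgroup of $\Sha^0$.
\end{theor}

\subsubsection{} One might hope that $0$ is the only value of $\overline\phi$ in $P$, so that Abasheva's sufficient condition would also be necessary. This fails in every dimension $2n\ge4$.

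\begin{theor}[Subsection \ref{subsec examples}]\label{thm D}
\leavevmode
\begin{enumerate}
\item For every $n\ge2$ there is a Lagrangian fibration of a projective manifold of $K3^{[n]}$-type with $\Sha/\Sha^0\simeq\Z$, all of whose twists are of class $\mathcal C$. Its K\"ahler twists are exactly those in the components $0,\pm1,\pm2$ if $n=2$, and $0,\pm1$ if $n\ge3$. In particular, it has projective twists by classes of infinite order, and Moishezon twists which are not K\"ahler.
\item For all integers $q\ge1$ and $n>10q^2$ there is a Lagrangian fibration of a projective manifold of $K3^{[n]}$-type with $\Sha/\Sha^0\simeq\Z^{2q-1}$, for which at least $2q+1$ components give K\"ahler twists.
\end{enumerate}
\end{theor}

Thus the K\"ahler twists need not form a subgroup, and the number of their components has no bound independent of the dimension. Also, the torsion hypothesis in some of Bai's results on projective twists \cite{Bai} is not automatic.

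Two related questions are not settled here. One is Sacc\`a's conjecture that projective twists are deformation equivalent to $X$ (see \cite{Bai}). The other is whether every twist of class $\mathcal C$ is bimeromorphic to a hyperk\"ahler manifold. Theorem \ref{thm B} gives this only for a multiple of $\phi$.

\subsubsection{Outline of the paper.}
Section \ref{sec prelim} recalls what we need from \cite{Ab} and studies line bundles defined locally over $B$. In Section \ref{sec kahler} we describe $\A$ by means of the cone theorem and prove Theorem \ref{thm A}. In Section \ref{sec fujiki} we obtain K\"ahler modifications of twists by blowing up a translation invariant ideal, and prove Theorem \ref{thm B}. Section \ref{sec proj} contains the proof of Theorem \ref{thm C}. In Section \ref{sec BM} we list the K\"ahler twists for a class of Beauville--Mukai systems and deduce Theorem \ref{thm D}.

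\section{Preliminaries}\label{sec prelim}

\subsection{Lagrangian fibrations and their twists}

\subsubsection{Reduction to the projective case.}
A projective Shafarevich--Tate deformation of $X$ exists by the proof of \cite[Corollary 2.1.14]{Ab}. Replacing $X$ by it shifts $\Sha$ by an element of $\Sha^0$, and changes none of $N$, $\A$, $d_2$, $\overline\phi$ and $b_3(X)$; see (F4) below for $d_2$. \emph{From now on we assume that $X$ is projective and that $H$ is ample on $X$.} In particular $d_2h=0$.

Put $N_\Z=H^0(B,R^2\pi_*\Z)$ and $N_\Q=N_\Z\otimes\Q$. The group $N_\Z$ is finitely generated, and $N=N_\Z\otimes\R$. The \emph{class} of a line bundle on $X_U$ is the section of $R^2\pi_*\Z$ over $U$ defined by its first Chern class.

\subsubsection{Known facts.} We use the following results.
\begin{itemize}
\item[(F1)] The base $B$ is projective, $H^*(B,\Q)\simeq H^*(\PP^n,\Q)$, and $H^i(B,\OO_B)=0$ for $i>0$. All fibers of $\pi$ have pure dimension $n$. See \cite{HM,SY}.
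\item[(F2)] Locally on $B$, every $\xi\in N_\Z$ is the class of a holomorphic line bundle. Contraction with its Chern forms gives a well-defined map $f_\xi\colon\pi_*T_{X/B}\to R^1\pi_*\OO_X$. The map $f_h$ is an isomorphism, and $f_\xi=\lambda(\xi)f_h$. The sheaf $\Aut$ acts trivially on $R^k\pi_*\OO_X$ and on $R^k\pi_*\Z$. See \cite[2.1.11--2.1.14, 6.0.1, 6.3.1--6.3.3]{Ab}.
\item[(F3)] Every twist has a closed holomorphic symplectic form $\sigma_\phi$, and $H^2(X^\phi,\OO)$ is spanned by $\overline{\sigma_\phi}$ \cite[Proposition 6.2.1]{Ab}.
\item[(F4)] The Leray differential of $\pi^\phi$ on $N$ is $d_2^\phi(\xi)=d_2(\xi)+\lambda(\xi)\overline\phi$ \cite[Proposition 6.3.6]{Ab}. Since $H^3(B,\R)=0$, the image of $H^2(X^\phi,\R)\to N$ equals $\ker d_2^\phi$.
\end{itemize}

\subsection{Local line bundles}

\begin{lemma}\label{lem numerical}
If $\xi\in N$ has degree zero on every vertical curve, then $\xi=0$.
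\end{lemma}
\begin{proof}
Such classes form a rational subspace, so we may assume that $\xi$ comes from $N_\Z$. By (F2), its value in $H^2(X_b,\R)$ is the Chern class of a numerically trivial line bundle on the projective scheme $X_b$. A power of this bundle is algebraically equivalent to zero \cite[Theorem 9.6.3]{Kl}. Hence all germs of $\xi$ vanish.
\end{proof}

\begin{lemma}\label{lem etale}
There is a surjective \'etale morphism $B'\to B$, with $B'$ affine, such that the pullback of every $\xi\in N_\Z$ is the class of an algebraic line bundle on $X'=X\times_BB'$.
\end{lemma}
\begin{proof}
Fix $\xi$ and $b\in B$, and take a holomorphic line bundle $L$ of class $\xi$ near $X_b$. Its restrictions to the infinitesimal neighborhoods of $X_b$ are algebraic. By Artin approximation \cite[Theorem 3.5]{Art}, $L|_{X_b}$ extends to an algebraic line bundle over an \'etale neighborhood of $b$. The class of this bundle differs from $\xi$ by a section of a constructible sheaf which vanishes at the marked point. The support of that section is constructible and closed, hence Zariski closed, and we remove it. The lemma follows because $N_\Z$ is finitely generated and $B$ is quasi-compact.
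\end{proof}

\subsubsection{Translations.}
Let $\Pz$ be the kernel of $R^1\pi_*\OO_X^\times\to R^2\pi_*\Z$. The exponential sequence gives
$$
0\to R^1\pi_*\Z\to R^1\pi_*\OO_X\xrightarrow{\ e\ }\Pz\to0.
$$
We fix the sign so that $e([\beta])$ is the trivial smooth bundle with the holomorphic structure $\bar\partial-2\pi i\beta$. By (F2), this sequence is the same for all twists.

\begin{lemma}\label{lem translation}
\leavevmode
\begin{enumerate}
\item Let $L$ be a line bundle on $X_U$ of class $\xi\in N_\Z$, and let $v$ be a vertical vector field on $X_U$. Then $\exp(v)^*L\otimes L^{-1}=e(f_\xi(v))$ in $\Pz(U)$. So $g\mapsto g^*L\otimes L^{-1}$ defines a homomorphism $t_\xi\colon\Aut\to\Pz$, which is surjective if $\lambda(\xi)\ne0$.
\item There are an integer $\nu>0$ and a homomorphism $t'\colon\Pz\to\Aut$ such that $t't_h$ and $t_ht'$ are multiplication by $\nu$.
\item The group $\Sha/\Sha^0$ is finitely generated.
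\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a Hermitian metric on $L$, with Chern connection $\nabla$ and Chern form $\theta$. Put $g_t=\exp(tv)$. Parallel transport along the flow identifies $g_1^*L$ with $L$ as a smooth bundle, and under this identification
$$
g_1^*\nabla=\nabla-2\pi i\int_0^1g_t^*(\iota_{v+\bar v}\theta)\,dt.
$$
The $(0,1)$-part of the integral represents $f_\xi(v)$, because $g_t$ acts trivially on $R^1\pi_*\OO_X$. Surjectivity follows from (F2).

(2) Over $B^\circ$ the map $t_h$ is the polarization isogeny. Its kernel there is a finite local system $K$, killed by some $\nu$. An automorphism is determined by its restriction over $B^\circ$, so $\ker t_h$ embeds in $j_*K$, where $j\colon B^\circ\to B$ is the inclusion. Hence multiplication by $\nu$ factors through the surjection $t_h$.

(3) By (1), $f_h(\Gamma)\subset R^1\pi_*\Z$, and the quotient is $\ker t_h$. So $\Gamma$ is the kernel of a map $R^1\pi_*\Z\to j_*K$ of constructible sheaves. It is therefore constructible, and $H^2(B,\Gamma)$ is finitely generated.
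\end{proof}

We identify $H^1(B,\Pz)\otimes\Q$ with $\Sha\otimes\Q$ by means of $t_h$. By part (1) of the lemma, the boundary map to $H^2(B,R^1\pi_*\Q)$ then becomes $\phi\mapsto\overline\phi$.

\subsubsection{A lift of $d_2$.}
Given $\xi\in N_\Z$, choose line bundles $L_i$ of class $\xi$ on $X_{U_i}$ for some open cover $(U_i)$. The cocycle $L_j\otimes L_i^{-1}$ has a well-defined class in $H^1(B,\Pz)$. We obtain a linear map
$$
\delta\colon N_\Q\to\Sha\otimes\Q .
$$
The same construction on $X^\phi$ gives a map $\delta^\phi$ between the same spaces.

\begin{lemma}\label{lem delta}
Let $\xi\in N_\Q$ and $\phi\in\Sha$. Then:
\begin{enumerate}
\item $\delta^\phi(\xi)=\delta(\xi)+\phi\otimes\lambda(\xi)$;
\item $\overline{\delta(\xi)}=d_2(\xi)$;
\item $\delta^\phi(\xi)=0$ if and only if a positive multiple of $\xi$ is the class of a line bundle on $X^\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
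We may assume that $\xi\in N_\Z$. On $X^\phi$ the cocycle is
$$
\phi_{ij}^*L_j\otimes L_i^{-1}=t_\xi(\phi_{ij})\otimes L_j\otimes L_i^{-1}.
$$
If $\lambda(\xi)=l/m$, then $mt_\xi=lt_h$. This proves (1).

For (2), choose metrics on the $L_i$, with Chern forms $\theta_i$. After refining the cover, $L_j\otimes L_i^{-1}$ has a smooth unitary frame, in which its Chern connection is $d-2\pi i\rho_{ij}$ for a real $1$-form $\rho_{ij}$. Then $d\rho_{ij}=\theta_j-\theta_i$ and $L_j\otimes L_i^{-1}=e([\rho_{ij}^{0,1}])$. So both sides of (2) are represented by the cocycle $[\rho_{ij}+\rho_{jk}+\rho_{ki}]$; for $d_2$ see \cite[6.3.5]{Ab}.

Finally, $\delta^\phi(\xi)=0$ means that a positive multiple of $\xi$ lifts to $H^0(B,R^1\pi^\phi_*\OO^\times)$. The obstruction to lifting further to $\Pic(X^\phi)$ lies in $H^2(B,\OO_B^\times)\simeq H^3(B,\Z)$, which is finite by (F1). This proves (3).
\end{proof}

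\section{K\"ahler twists}\label{sec kahler}

\subsection{The polytope}

The polyhedrality statement below is an adaptation of Kawamata's argument for the nef cone of a minimal model \cite[Theorem 5.7]{Ka}.

\begin{proposition}\label{prop polytope}
The set $\A$ is bounded, and there are vertical curves $C_1,\dots,C_k$ such that
$$
\A=\{\xi\in N\mid\lambda(\xi)=1,\ \ \xi\cdot C_i>0\text{ for }i=1,\dots,k\}.
$$
Every rational point of $\A$ is ample on every fiber of $\pi$.
\end{proposition}
\begin{proof}
Call $\xi\in N$ \emph{nef} if it is non-negative on all vertical curves. Let $\overline\A$ be the set of nef classes with $\lambda=1$.

\medskip
{\bf Step 1.} We show that a non-zero nef class $\xi$ has $\lambda(\xi)>0$. By Lemma \ref{lem numerical}, $\xi\cdot C>0$ for an irreducible curve $C$ in some fiber $X_b$. Choose a finite surjection $B\to\PP^n$. The composition $X\to\PP^n$ is equidimensional, hence flat. So, over a small neighborhood of $b$, a sum of smooth fibers of $\pi$ is homologous to a cycle $\sum m_jF_j$, where $F_j$ runs over the irreducible components of $X_b$ and all $m_j$ are positive.

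Each number $\xi\cdot h^{n-1}\cdot F_j$ is non-negative. It is positive if $C\subset F_j$, since $C$ is then a component of a curve cut out on $F_j$ by $n-1$ sections of a high power of $H$. For a smooth fiber $F$ we get $\lambda(\xi)\,h^n\cdot F=\xi\cdot h^{n-1}\cdot F>0$.

It follows that the closed convex set $\overline\A$ contains no half-line, so it is compact.

\medskip
{\bf Step 2.} In the hyperplane $\{\lambda=1\}$ choose a rational polytope $\Sigma$ whose interior contains $\overline\A$. Let $X'\to B'$ be as in Lemma \ref{lem etale}; we treat the connected components of $B'$ one at a time. The variety $X'$ is smooth with trivial canonical class, and there is a linear map $N\to N^1(X'/B')$ which preserves degrees on vertical curves.

Let $\zeta$ be a vertex of $\Sigma$. The class $\zeta-h/2$ is ample on a general fiber and $B'$ is affine, so this class is represented on $X'$ by an effective $\Q$-divisor $D$. For small rational $\varepsilon>0$ the pair $(X',\varepsilon D)$ is klt, and
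$$
K_{X'}+\varepsilon D+\tfrac\varepsilon2H\equiv\varepsilon\zeta\quad\text{over }B'.
$$
By the relative cone theorem \cite[Theorem 3.25]{KM}, $\zeta$ is negative on only finitely many extremal rays of $\overline{NE}(X'/B')$, and each of these is spanned by a curve. Let $C_1,\dots,C_k$ be the images in $X$ of these curves, for all vertices $\zeta$. Every point of $\Sigma$ is non-negative on all the remaining extremal rays. Hence
$$
\overline\A=\Sigma\cap Q,\qquad\text{where } Q=\{\xi\mid\lambda(\xi)=1,\ \xi\cdot C_i\ge0\text{ for all }i\}.
$$
The convex set $Q$ meets $\Sigma$ but not its boundary. So $Q\subset\Sigma$ and $Q=\overline\A$.

\medskip
{\bf Step 3.} Suppose that $\lambda(\xi)=1$ and $\xi\cdot C_i>0$ for all $i$. For small $\varepsilon>0$ the class $(\xi-\varepsilon h)/(1-\varepsilon)$ lies in $Q$, so $\xi-\varepsilon h$ is nef. Therefore $\xi\in\A$, and $\xi$ is ample on each fiber, as the sum of a nef class and an ample class.
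\end{proof}

\subsection{Construction of K\"ahler forms}

\begin{lemma}\label{lem lift}
Every $\xi\in\ker d_2^\phi$ is the image of the class of a closed real $(1,1)$-form on $X^\phi$.
\end{lemma}
\begin{proof}
By (F4), $\xi$ is the image of the class of a closed real $2$-form $a$. By (F3), $a^{0,2}=c\,\overline{\sigma_\phi}+\bar\partial\beta$ for some $c\in\CC$ and some $(0,1)$-form $\beta$. The form
$$
\alpha=a-(c\,\overline{\sigma_\phi}+\bar c\,\sigma_\phi)-d(\beta+\bar\beta)
$$
is closed, real and of type $(1,1)$. The form $c\,\overline{\sigma_\phi}+\bar c\,\sigma_\phi$ has degree zero on all curves, so its image in $N$ vanishes by Lemma \ref{lem numerical}.
\end{proof}

The $\partial\bar\partial$-lemma may fail near a singular fiber. In the next proof we get around this by absorbing the error into a topologically trivial line bundle, which does not affect ampleness. The patching in Step 2 is classical; compare \cite{Fu}.

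\begin{proposition}\label{prop kahler}
Let $f\colon Y\to B$ be a holomorphic map from a compact complex manifold, and let $\alpha$ be a closed real $(1,1)$-form on $Y$. Suppose that every $b\in B$ has a neighborhood $U$ with a line bundle $L$ on $Y_U=f^{-1}(U)$ such that $L|_{Y_b}$ is ample and $c_1(L)=[\alpha]$ in $H^2(Y_U,\R)$. Then $[\alpha]+t\,f^*c_1(\OO_B(1))$ is a K\"ahler class for $t\gg0$.
\end{proposition}
\begin{proof}
Embed $B$ in a projective space by $\OO_B(1)$, and regard $f$ as a map to this space. Let $\omega$ be the Fubini--Study form.

\medskip
{\bf Step 1.} Fix $b$, $U$ and $L$, and let $\theta$ be a Chern form of $L$. Write $\alpha-\theta=d\beta$ with $\beta$ real. The unitary connection $d-2\pi i\beta$ on the trivial bundle has curvature of type $(1,1)$. So it defines a topologically trivial Hermitian holomorphic line bundle $M$ on $Y_U$, and $\alpha$ is the Chern form of $L\otimes M$.

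By the Nakai--Moishezon criterion, $L\otimes M$ is ample on $Y_b$. Hence it is relatively ample after we shrink $U$ \cite[\S1]{Na1}, and we may assume that one of its powers embeds $Y_U$ in $U\times\PP^r$. Comparing our metric with the one induced from $\PP^r$, we get a smooth function $u$ on $Y_U$ such that $\alpha+i\partial\bar\partial u$ is positive on $\ker df$ at every point.

\medskip
{\bf Step 2.} Cover $B$ by finitely many such sets $U_j$, with functions $u_j$. Choose a subordinate partition of unity $(\rho_j)$ consisting of restrictions of smooth functions on the projective space, and put
$$
\alpha'=\alpha+i\partial\bar\partial\sum_j(\rho_j\circ f)\,u_j.
$$
All derivatives of $\rho_j\circ f$ in this expression are pulled back by $f$, so they vanish on $\ker df$. Thus on $\ker df$ the form $\alpha'$ equals $\sum_j(\rho_j\circ f)(\alpha+i\partial\bar\partial u_j)$, which is positive.

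Fix any Hermitian metric on $Y$. The unit tangent vectors on which $\alpha'$ is not positive form a compact set disjoint from $\ker df$. The form $f^*\omega$ has a positive lower bound on this set and is semipositive everywhere. So $\alpha'+tf^*\omega$ is positive for $t\gg0$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm A}.}\label{proof A}
Since $d_2h=0$, the map $d_2$ sends the hyperplane $\{\lambda=1\}$ onto $\im d_2$. So the assertions about $P$ follow from Proposition \ref{prop polytope} and from $h\in\A$.

\medskip
{\bf (1) $\Rightarrow$ (3).} A K\"ahler class has positive degree on every non-zero effective $1$-cycle.

\medskip
{\bf (3) $\Rightarrow$ (2).} Let $C_1,\dots,C_k$ be as in Proposition \ref{prop polytope}, and let $C_0$ be a curve in a smooth fiber. Suppose that $\overline\phi\notin P$. Then no $\xi\in\ker d_2^\phi$ is positive on all of $C_0,\dots,C_k$. Indeed, such a class would have $\lambda(\xi)>0$. After rescaling it would lie in $\A$, and (F4) would give $\overline\phi=-d_2\xi\in P$.

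The subspace $\ker d_2^\phi$ is rational. By Gordan's theorem on linear inequalities, there are integers $m_i\ge0$, not all zero, such that $\sum m_iC_i$ has degree zero on all of $\ker d_2^\phi$. Regard the $C_i$ as curves on $X^\phi$ by means of the local isomorphisms with $X$. The degree of a class in $H^2(X^\phi,\R)$ on $C_i$ depends only on its image in $N$, and this image lies in $\ker d_2^\phi$. Hence $\sum m_iC_i$ is homologous to zero on $X^\phi$.

\medskip
{\bf (2) $\Rightarrow$ (1).} The rational affine space $\{\lambda(\xi)=1,\ d_2\xi=-\overline\phi\}$ meets $\A$ in a non-empty open subset, so it contains a rational point $\xi\in\A$. By (F4), $d_2^\phi\xi=0$. Replace $\xi$ by a positive multiple which comes from $N_\Z$, and lift it to a form $\alpha$ by Lemma \ref{lem lift}. By (F2) and Proposition \ref{prop polytope}, $\alpha$ satisfies the hypothesis of Proposition \ref{prop kahler}. So $X^\phi$ is K\"ahler.

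\medskip
By Lemma \ref{lem translation}(3), the map $\phi\mapsto\overline\phi$ sends $\Sha/\Sha^0$ onto a lattice in $H^2(B,R^1\pi_*\R)$, with finite kernel. The last two assertions follow, because $P$ is bounded and contains $0$. \qed

\section{Twists of Fujiki class \texorpdfstring{$\mathcal C$}{C}}\label{sec fujiki}

\subsection{A K\"ahler modification}

For a line bundle $L$ on $X_U$, let $\mathfrak b(L)$ be its relative base ideal, that is, the image of $\pi^*\pi_*L\otimes L^{-1}\to\OO_{X_U}$. Line bundles of the same class may have different base ideals. We therefore add up all their translates.

\begin{lemma}\label{lem ideal}
Let $\zeta\in N_\Z$ satisfy $\lambda(\zeta)>0$. There is a non-zero coherent ideal $\mathcal I\subset\OO_X$, invariant under $\Aut$, which in a neighborhood of any fiber has the form $\mathfrak b(L_1)+\dots+\mathfrak b(L_r)$ for some line bundles $L_j$ of class $\zeta$.
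\end{lemma}
\begin{proof}
Take $U$ so small that there is a line bundle $L$ of class $\zeta$ on $X_U$, and that $\pi_*T_{X/B}$ is generated over $U$ by sections $v_1,\dots,v_m$. Put
$$
\mathcal I(L)=\sum_{c\in\CC^m}\exp(c_1v_1+\dots+c_mv_m)^*\,\mathfrak b(L).
$$
By the Noether property of coherent analytic sheaves, finitely many terms suffice near any compact set. So $\mathcal I(L)$ is coherent and has the required local form. It is non-zero, because $L$ is ample on the smooth fibers, which are abelian varieties, and so $\pi_*L$ has positive rank.

A coherent ideal is preserved by the flow of a holomorphic vector field if and only if it is stable under the corresponding derivation. The flows of the $v_i$ commute, so they preserve $\mathcal I(L)$. Hence $\mathcal I(L)$ is stable under the $v_i$, and then under all local sections of $\pi_*T_{X/B}$. Thus it is invariant under $\Aut$. Over any open subset of $U$ it is the smallest invariant ideal containing $\mathfrak b(L)$.

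Let $L'$ be another local line bundle of class $\zeta$. The map $t_\zeta$ of Lemma \ref{lem translation} is surjective, so locally on $B$ we have $L'\simeq g^*L$ for a section $g$ of $\Aut$. Therefore $\mathcal I(L')=\mathcal I(L)$, and the local ideals glue.
\end{proof}

\begin{proposition}\label{prop blowup}
Let $\alpha$ be a closed real $(1,1)$-form on $X^\phi$ whose image $\xi\in N$ is rational and satisfies $\lambda(\xi)>0$. Then there is a modification $\mu\colon Y\to X^\phi$ such that $Y$ is a K\"ahler manifold. If $[\alpha]$ is rational, then $Y$ is projective.
\end{proposition}
\begin{proof}
After multiplying $\alpha$ by a positive integer, we may assume that $\xi\in N_\Z$ and $\lambda(\xi)>1$. Apply Lemma \ref{lem ideal} to $\zeta=\xi-h$. The ideal $\mathcal I$ is invariant under the gluing maps, so it defines a coherent ideal on $X^\phi$. By Hironaka's principalization theorem (see \cite{BM}), there is a finite composition $\mu\colon Y\to X^\phi$ of blow-ups with smooth centers such that $\mathcal I\cdot\OO_Y=\OO_Y(-E)$ for a divisor $E$. Put $f=\pi^\phi\circ\mu$.

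The class $\mu^*\zeta-E$ is nef on every fiber of $f$. To see this, let $C$ be an irreducible curve in a fiber, and let $y\in C$. The principal ideal $\OO_Y(-E)_y$ is generated by pullbacks of sections of the bundles $L_j$, defined near the whole fiber. By Nakayama's lemma, one of these sections generates it. That section gives a section of $\mu^*L_j(-E)$ which does not vanish at $y$. Hence $(\mu^*\zeta-E)\cdot C\ge0$.

Let $G$ be a $\mu$-ample line bundle on $Y$. Locally on $B$, the class $h$ is represented on $X^\phi$ by a relatively ample line bundle. As $B$ is compact, there is an integer $m>0$ such that $G+m\mu^*h$ is ample on every fiber of $f$. Then so is
$$
(G+m\mu^*h)+m(\mu^*\zeta-E)=m\mu^*\xi+G-mE.
$$
Let $\theta$ be a Chern form of $G(-mE)$. Proposition \ref{prop kahler} applies to $m\mu^*\alpha+\theta$, so $Y$ is K\"ahler. If $[\alpha]$ is rational, we obtain a rational K\"ahler class, and $Y$ is projective by Kodaira's theorem.
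\end{proof}

\subsection{The class of a fiber}

\begin{proposition}\label{prop eta}
If $\overline\phi\notin\im d_2$, then $b_3(X)\neq0$, $n\ge2$, and $\eta^2=0$ in $H^4(X^\phi,\R)$.
\end{proposition}
\begin{proof}
The Leray spectral sequences of $\pi$ and $\pi^\phi$ start from the same bigraded algebra $E_2^{p,q}=H^p(B,R^q\pi_*\R)$. We have $\eta\in E_2^{2,0}$, $h\in E_2^{0,2}$ and $\overline\phi\in E_2^{2,1}$. By (F1), $E_2^{3,0}=0$, $E_2^{4,0}=\R\eta^2$, and $E_2^{p,q}=0$ if $p>2n$ or $q>2n$.

\medskip
{\bf Step 1.} For $X$ itself the differential $E_2^{2,1}\to E_2^{4,0}$ vanishes, because $H^4(B,\R)$ injects into $H^4(X,\R)$. So $W=E_2^{2,1}/\im d_2$ is a step of the Leray filtration on $H^3(X,\R)$. The image $c\in W$ of $\overline\phi$ is non-zero. Hence $b_3(X)\ne0$, and $X$ is not a K3 surface.

By Arapura's theorem \cite{Ara}, the Leray filtration of a morphism of projective varieties consists of Hodge substructures. So the image $c'$ of $c$ under the Weil operator also lies in $W$.

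\medskip
{\bf Step 2.} We claim that $\eta^{n-2}c\ne0$. As in \cite{SY}, we compare $\eta$ with the symplectic form $\sigma$. For $p\le n$, multiplication by $\sigma^{n-p}$ is an isomorphism $\Omega^p_X\to\Omega_X^{2n-p}$. So multiplication by $\sigma^{n-2}$ is injective on $H^3(X,\CC)=H^{2,1}\oplus H^{1,2}$.

The complex spin group of the Beauville--Bogomolov--Fujiki form acts on $H^*(X,\CC)$ by graded ring automorphisms, and its action on $H^2$ is the standard one \cite{LL,Ve}. It is transitive on isotropic lines, and both $\sigma$ and $\eta$ are isotropic. The claim follows.

\medskip
{\bf Step 3.} Let $Z\subset X$ be the intersection of $n-2$ general members of $|\pi^*\OO_B(1)|$. It is smooth of dimension $n+2$, and $c|_Z\ne0$ by Step 2. The bundle $\pi^*\OO_B(1)$ is nef of numerical dimension $n$. So $H^i(X,\pi^*\OO_B(-j))=0$ for $i<n$ and $j>0$, by the Kawamata--Viehweg theorem \cite[\S4.3]{La}. The Koszul resolution of $\OO_Z$ now gives $H^1(Z,\OO_Z)=0$. Thus $b_1(Z)=0$, and all of $H^3(Z)$ is primitive. By the Hodge--Riemann relations,
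$$
\int_Xc\,c'\,c_1(H)^{n-1}\eta^{n-2}=\int_Zc\,c'\,c_1(H)^{n-1}\ne0.
$$
Let $\gamma\in E_2^{2,1}$ be a lift of $c'$. The spectral sequence of $\pi$ is multiplicative, so $\gamma\,\overline\phi\,h^{n-1}\eta^{n-2}\ne0$ in $E_2^{2n,2n}$.

\medskip
{\bf Step 4.} Now consider the spectral sequence of $\pi^\phi$. Its differential $d_2^\phi$ is a derivation, $d_2^\phi\eta=0$, and $d_2^\phi h=\overline\phi$ by (F4). The element $\gamma h^n$ lies in $E_2^{2,2n+1}=0$. Therefore
$$
0=d_2^\phi(\gamma\,h^n\eta^{n-2})=d_2^\phi(\gamma)\,h^n\eta^{n-2}-n\,\gamma\,\overline\phi\,h^{n-1}\eta^{n-2}.
$$
By Step 3, $d_2^\phi(\gamma)$ is a non-zero element of $E_2^{4,0}=\R\eta^2$. Hence $\eta^2$ vanishes on $X^\phi$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm B}.}\label{proof B}
The last two assertions are contained in Proposition \ref{prop eta}. Note that $\eta^n$ is a positive multiple of the class of a smooth fiber.

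\medskip
{\bf (1) $\Rightarrow$ (3).} Let $\mu\colon Y\to X^\phi$ be a modification with $Y$ K\"ahler. Then $\mu^*\eta^n$ is a positive multiple of the class of a general fiber of $Y\to B$, so it is non-zero.

\medskip
{\bf (3) $\Rightarrow$ (2).} If (2) fails, then $\eta^n=0$ by Proposition \ref{prop eta}.

\medskip
{\bf (2) $\Rightarrow$ (1).} Write $\overline\phi=d_2\xi_0$ with $\xi_0\in N_\Q$. Subtracting a multiple of $h$, we may assume that $\lambda(\xi_0)=0$. Then $\xi=h-\xi_0$ satisfies $\lambda(\xi)=1$ and $d_2^\phi\xi=0$. Apply Lemma \ref{lem lift} and Proposition \ref{prop blowup}.

\medskip
{\bf (2) $\Rightarrow$ (4).} Choose $m>0$ such that $m\xi_0$ comes from $N_\Z$, and let $L'$ be an algebraic line bundle of this class on $X'$ (Lemma \ref{lem etale}). Since $\lambda(\xi_0)=0$, it is topologically trivial on the smooth fibers. Over $B^\circ$ the map $t'$ of Lemma \ref{lem translation} is an isogeny of abelian schemes. So $t'(L')$ is a birational automorphism of $X'$ over $B'$, which acts on the smooth fibers by translations.

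Cover $B$ by open sets $U_i$ which lift to $B'$. By restriction we get line bundles $L_i$ and bimeromorphic automorphisms $\tau_i$ of $X_{U_i}$. The maps $\tau_j\tau_i^{-1}=t'(L_j\otimes L_i^{-1})$ form a cocycle with values in $\Aut$. Let $\phi'\in\Sha$ be its class. Translations commute, so for every $\psi\in\Sha$ the $\tau_i$ glue to a bimeromorphic map $X^\psi\dashrightarrow X^{\psi+\phi'}$ over $B$.

By Lemma \ref{lem delta}(2), $\overline{\phi'}=\nu m\overline\phi$. So $\psi=l(\nu m\phi-\phi')$ lies in $\Sha^0$ for some $l>0$. Then $X^{l\nu m\phi}=X^{\psi+l\phi'}$ is bimeromorphic to $X^\psi$ over $B$.

\medskip
{\bf (4) $\Rightarrow$ (2).} Shafarevich--Tate deformations are K\"ahler by Theorem \ref{thm A}. So $X^{r\phi}$ is of class $\mathcal C$, and $r\overline\phi\in\im d_2$ by the first two implications. \qed

\section{Projective twists}\label{sec proj}

\subsection{Criterion of algebraicity}

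\begin{lemma}\label{lem kernels}
The maps $\delta$ and $d_2$ have the same kernel in $N_\Q$.
\end{lemma}
\begin{proof}
If $\delta\xi=0$, then $d_2\xi=0$ by Lemma \ref{lem delta}(2). If $d_2\xi=0$, then $\xi$ comes from $H^2(X,\Q)$. As $X$ is projective, this space is the direct sum of $NS(X)_\Q$ and the transcendental part. Transcendental classes have degree zero on curves, so they map to zero in $N$ by Lemma \ref{lem numerical}. Hence $\xi$ comes from $NS(X)_\Q$, and $\delta\xi=0$.
\end{proof}

We can therefore define the map $s$ of Theorem \ref{thm C} by
$$
s(d_2\xi)=\delta(\xi),\qquad\xi\in N_\Q.
$$
By Lemma \ref{lem delta}(2), $\overline{s(x)}=x$. The condition in Theorem \ref{thm C}(1) says exactly that $\phi\otimes1\in\im\delta$.

\subsubsection{Proof of Theorem \ref{thm C}.}\label{proof C}
Suppose that $X^\phi$ is Moishezon. Then it carries a big line bundle. This bundle is big on a general fiber, so its class $\xi$ has $\lambda(\xi)>0$. By Lemma \ref{lem delta}, $\phi\otimes1=-\delta(\xi)/\lambda(\xi)\in\im\delta$.

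Conversely, let $\phi\otimes1=\delta(\xi_0)$. Since $\delta(h)=0$, we may assume that $\lambda(\xi_0)=0$. Then $\delta^\phi(h-\xi_0)=0$, so a positive multiple of $h-\xi_0$ is the class of a line bundle on $X^\phi$. Proposition \ref{prop blowup}, applied to a Chern form of this bundle, shows that $X^\phi$ is Moishezon. This proves (1).

A compact complex manifold is projective if and only if it is Moishezon and K\"ahler. So (2) follows from (1) and Theorem \ref{thm A}.

Finally, let $\overline\phi\in\im d_2$. Then $s(\overline\phi)-\phi\otimes1$ lies in $\Sha^0\otimes\Q$. The group $\Sha^0$ is divisible, so this element equals $\psi\otimes1$ for some $\psi\in\Sha^0$, and $\psi$ is unique up to torsion. This gives the last assertion. \qed

\section{Beauville--Mukai systems}\label{sec BM}

The twists in this section come from changing the stability condition on reducible curves, in the manner of Oda and Seshadri \cite{OS}. Shafarevich--Tate groups of Beauville--Mukai systems were studied in \cite[\S7]{Mar} and, allowing reducible curves, in \cite[Appendix A]{DMS}. The link between flops and non-separated N\'eron models is due to Kim \cite{Kim}, and non-K\"ahler flops of moduli spaces of sheaves appear in \cite{Yo}.

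\subsection{Twists and stability conditions}

\subsubsection{Setting.}\label{setting}
Let $S$ be a K3 surface with an ample, primitive, base point free class $L$, where $L^2=2n-2\ge2$. Let $p\colon\mathcal Z\to B=|L|\simeq\PP^n$ be the universal curve. We assume:
\begin{itemize}
\item[($*$)] every curve in $|L|$ is reduced and has at most two components, and the reducible curves form a subset of codimension at least two.
\end{itemize}
Let $L=D_i+D_i'$, $i=1,\dots,k$, be the unordered decompositions of $L$ into non-zero effective classes. By ($*$), all members of $|D_i|$ and $|D_i'|$ are integral. Also $D_i\ne D_i'$, as $L$ is primitive. So the reducible curves form disjoint closed subsets $B_i\simeq|D_i|\times|D_i'|$. By Riemann--Roch, $B_i$ has codimension $D_i\cdot D_i'-1$.

The total degree and the degrees on the components of class $D_i$ give an isomorphism
\begin{equation}\label{eq R2}
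R^2p_*\Z\simeq\Z_B\oplus\bigoplus_i\Z_{B_i},\qquad\text{so that}\quad H^0(B,R^2p_*\Z)=\Z\oplus\Z^k.
\end{equation}

Let $\mathcal M$ be the moduli space of simple pure one-dimensional sheaves $F$ on $S$ with $c_1(F)=L$ and $\chi(F)=1$. It is smooth \cite{Mu}, though in general not separated. It has a support map to $B$, and it has a universal sheaf because $\chi=1$. For a component $C$ of the support of $F$, write $F_C$ for $F|_C$ modulo torsion. For $a\in\Z^k$, let $M_a\subset\mathcal M$ be the set of sheaves $F$ such that
$$
\chi(F_C)\ge a_i+1\quad\text{and}\quad\chi(F_{C'})\ge1-a_i
$$
whenever $F$ has support $C+C'$ with $C\in|D_i|$ and $C'\in|D_i'|$.

\begin{definition}
A vector $a\in\Z^k$ is \emph{admissible} if there is $x\in H^2(S,\R)$ with $x\cdot L=1$ and $a_i<x\cdot D_i<a_i+1$ for all $i$.
\end{definition}

Suppose that $a$ is admissible. After projecting and perturbing, we may take for $x$ a general class in $\Pic(S)_\Q$ with $x\cdot L=1$. The inequalities defining $M_a$ then say that $\chi(F_C)>x\cdot C$ for both components $C$ of a reducible support. For $l\gg0$ this is the stability of $F\otimes L^l$ with respect to the ample class $lL+x$, and there are no strictly semistable sheaves. So $M_a$ is a projective hyperk\"ahler manifold of $K3^{[n]}$-type \cite[Theorem 8.1]{Yo}, and its support map is a Lagrangian fibration.

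Fix an admissible vector $a^0$ and put $X=M_{a^0}$. Let
$$
R=\{(x\cdot D_1,\dots,x\cdot D_k)\mid x\in H^2(S,\Z),\ x\cdot L=0\}\subset\Z^k.
$$

\begin{theorem}\label{thm BM}
There is a homomorphism $\Z^k\to\Sha$, $m\mapsto\phi_m$, which induces an isomorphism $\Z^k/R\simeq\Sha/\Sha^0$ and satisfies $X^{\phi_m}\simeq M_{a^0+m}$. The twists in the component of $\phi_m$ are K\"ahler if and only if $a^0+m$ is admissible.
\end{theorem}
\begin{proof}
{\bf Step 1.} The sheaf $\mathcal J=R^1p_*\OO_{\mathcal Z}/R^1p_*\Z$ of line bundles of degree zero on all components acts on $X$ by tensor product. We claim that this identifies $\mathcal J$ with $\Aut$, and $R^1p_*\Z$ with $\Gamma$.

Differentiating the action gives a map $R^1p_*\OO_{\mathcal Z}\to\pi_*T_{X/B}$. Over the locus of smooth curves it is an $\OO_B$-linear isomorphism. Both sheaves are isomorphic to $\Omega^1_{\PP^n}$. For the second this is \cite[Theorem 2.1.11]{Ab}. For the first, the structure sequence of the divisor $\mathcal Z\subset S\times B$ pushes forward to the Euler sequence
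$$
0\to R^1p_*\OO_{\mathcal Z}\to H^2(S,L^{-1})\otimes\OO_B(-1)\to\OO_B\to0.
$$
So the map is linear everywhere, and its determinant is a non-zero constant. Hence it is an isomorphism, and $\mathcal J\to\Aut$ is surjective.

Suppose that a local section $T$ of $\mathcal J$ acts trivially. Then $T$ is trivial on the smooth curves. So, locally on $B$, it has a non-zero section whose divisor does not dominate the base. Since $\mathcal Z$ is smooth and the fibers of $p$ are integral in codimension one, this divisor is a pullback from the base. Thus $T$ is trivial locally on $B$, which proves the claim.

\medskip
{\bf Step 2.} Consider the exact sequence
$$
0\to\mathcal J\to R^1p_*\OO_{\mathcal Z}^\times\to R^2p_*\Z\to0.
$$
Given $m\in\Z^k$, choose local line bundles $T_i$ over $U_i$ with class $(0,m)$ in the sense of \eqref{eq R2}. Let $\phi_m\in\Sha$ be the class of the cocycle $T_i\otimes T_j^{-1}$. Tensoring with $T_i$ maps $X_{U_i}$ isomorphically onto the part of $M_{a^0+m}$ over $U_i$. So $M_{a^0+m}\simeq X^{\phi_m}$.

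By the exponential sequence, $\tau_{\ge1}Rp_*\Z$ is represented by the complex $R^1p_*\OO_{\mathcal Z}\to R^1p_*\OO^\times_{\mathcal Z}$. Hence the composite boundary map
$$
H^0(B,R^2p_*\Z)\to H^1(B,\mathcal J)\to H^2(B,R^1p_*\Z)=\Sha/\Sha^0
$$
is, up to sign, the Leray differential of $p$. The manifold $\mathcal Z$ is a $\PP^{n-1}$-bundle over $S$. So $H^3(\mathcal Z,\Z)=0$ and $H^2(\mathcal Z,\Z)=H^2(S,\Z)\oplus H^2(B,\Z)$. Moreover $H^3(B,\Z)=0$, and $H^4(B,\Z)$ injects into $H^4(\mathcal Z,\Z)$. It follows that the differential is surjective and that its kernel is the image of $H^2(S,\Z)$. Some integral class on $S$ has degree one on $L$, so we obtain $\Sha/\Sha^0\simeq\Z^k/R$.

\medskip
{\bf Step 3.} By Theorem \ref{thm A}, being K\"ahler depends only on the component. It remains to show that $a$ is admissible if $M_a$ is K\"ahler. We may assume that $k\ge1$.

Let $V\subset H^*(S,\R)$ be the space of vectors $w=(r,-y,z)$ with $r=y\cdot L$, and let $\mathcal F$ be the universal sheaf. Let $\theta(w)\in H^2(M_a,\R)$ be the degree two part of the pushforward of $\operatorname{ch}(\mathcal F)\cdot w$. Up to a linear change of variables, $\theta$ is the Mukai homomorphism. It is an isomorphism for $a=a^0$ \cite[Theorem 8.1]{Yo}. The manifolds $M_a$ and $X$ agree outside subsets of codimension at least two, so $\theta$ is an isomorphism for all $a$. Write a K\"ahler class of $M_a$ as $-\theta(w)$.

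Fix $i$ and curves $C\in|D_i|$ and $C'\in|D_i'|$. Take line bundles $G$ on $C$ and $G'$ on $C'$ with $\chi(G)=a_i+1$ and $\chi(G')=-a_i$. The space $\operatorname{Ext}^1_S(G,G')$ has dimension $C\cdot C'\ge3$. For a non-split extension $0\to G'\to F\to G\to0$, the sheaf $F$ is simple, $F_C=G$, and the inclusion $G'\to F_{C'}$ is not surjective. So $F\in M_a$. A pencil of extension classes gives an injective map $\PP^1\to M_a$, defined by an extension of $G\boxtimes\OO$ by $G'\boxtimes\OO(1)$. The degree of $\theta(w)$ on this curve is
$$
\int_S\operatorname{ch}(G')\cdot w=-ra_i-y\cdot D_i'=y\cdot D_i-r(a_i+1).
$$
Now exchange the roles of the two curves, taking a subsheaf on $C$ with $\chi=a_i$ and a quotient on $C'$ with $\chi=1-a_i$. We get a second curve in $M_a$, on which $\theta(w)$ has degree $ra_i-y\cdot D_i$. Both degrees are negative, so
$$
ra_i<y\cdot D_i<r(a_i+1)\qquad\text{for all }i.
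$$
Hence $r>0$, and the class $x=y/r$ shows that $a$ is admissible.
\end{proof}

\subsection{Proof of Theorem \ref{thm D}}\label{subsec examples}

\subsubsection{Choice of the surface.}
Let $\Lambda$ be an even lattice of signature $(1,\rho-1)$ with $\rho\le10$. Let $L\in\Lambda$ be a primitive vector with $L^2=2n-2$. Suppose that $L\cdot\Lambda\subset(n-1)\Z$, that $L^\perp$ contains no vector of square $-2$, and that no isotropic vector has degree one on $L$.

There is a K3 surface $S$ with $\Pic(S)=\Lambda$ \cite[Corollary 2.9]{Mo}. Acting by reflections and by $-1$, we may assume that $L$ is ample, and then it is base point free \cite{SD}. Every curve on $S$ has degree at least $L^2/2$. So the members of $|L|$ are reduced and have at most two components. The classes of the components of reducible members are exactly the $D\in\Lambda$ with
\begin{equation}\label{eq D}
D\cdot L=n-1,\qquad D^2\ge-2.
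\end{equation}
Condition ($*$) holds if $D\cdot(L-D)\ge3$ for all such $D$. Since $\Lambda$ is primitive in the unimodular lattice $H^2(S,\Z)$, every integral linear form on $\Lambda$ is given by a class in $H^2(S,\Z)$.

\subsubsection{The case $n=2$.}
Let $\Lambda$ be generated by $L,D_1,\dots,D_6$ with the relation $\sum D_i=3L$, where
$$
L^2=2,\qquad L\cdot D_i=1,\qquad D_i^2=-2,\qquad D_i\cdot D_j=1\quad(i\ne j).
$$
Any vector can be written as $D=cL+\sum c_iD_i$ with $u=\sum c_i$ between $-2$ and $3$. Then
$$
D\cdot L=2c+u,\qquad 2D^2=(D\cdot L)^2-Q,\qquad\text{where } Q=6\sum c_i^2-u^2.
$$
If $D\cdot L=0$ and $D\neq0$, then $u\in\{0,\pm2\}$ and $Q\ge8$. If $D\cdot L=1$, then $u\in\{\pm1,3\}$ and $Q\ge5$, with equality only for $D=D_i$ and $D=L-D_i$. So $\Lambda$ has signature $(1,5)$ and satisfies all the assumptions above, with $k=6$ and $D_i\cdot D_i'=3$.

Here $R=\{m\mid\sum m_i=0\}$, so the sum of the coordinates identifies $\Sha/\Sha^0$ with $\Z$. For $x\cdot L=1$, the only constraint on the numbers $x\cdot D_i$ is that their sum equals $3$. So $a$ is admissible if and only if $\sum a_i<3<\sum a_i+6$, that is, $|\sum a_i|\le2$. We take $a^0=0$.

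\subsubsection{The case $n\ge3$.}
Take orthogonal vectors $L,w_0,w_1,w_2$ with squares $2n-2$, $2-2n$, $-4$, $-4$. Let $\Lambda$ be generated by them and by $(L+w_0+w_1+w_2)/2$. This lattice is even, $L$ is primitive, and $L\cdot\Lambda=(n-1)\Z$. The lattice $L^\perp$ is spanned by the $w_j$, so it has no vectors of square $-2$.

The vectors of degree $n-1$ are $(L+\sum c_jw_j)/2$ with all $c_j$ odd. Their squares are at most $-2$, with equality exactly when all $c_j=\pm1$. So $k=4$ and $D_i\cdot D_i'=n+1$. Let $D_1,\dots,D_4$ be the four solutions of \eqref{eq D} with an even number of minus signs. Then $\Lambda$ is generated by $L$ and the $D_i$, with the single relation $\sum D_i=2L$.

As before, the sum of the coordinates identifies $\Sha/\Sha^0$ with $\Z$. A vector $a$ is admissible if and only if $\sum a_i<2<\sum a_i+4$, that is, $|\sum a_i|\le1$. We again take $a^0=0$.

\medskip
In both cases Theorem \ref{thm BM} gives the stated list of K\"ahler components. Since $b_3(X)=0$, all twists are of class $\mathcal C$ by Theorem \ref{thm B}. By Theorem \ref{thm C}, every component contains Moishezon twists. In the component $1$ they are projective, and their classes have infinite order. In the component $3$ they are not K\"ahler. This proves Theorem \ref{thm D}(1).

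\subsubsection{Many components.}
Let $n>10q^2$. Take orthogonal vectors $L,w_0,w_1$ with
$$
L^2=2n-2,\qquad w_0^2=16q^2-L^2\le-4q^2,\qquad w_1^2=-4,
$$
and let $\Lambda$ be the lattice with basis $L$, $(L+w_0)/2$, $w_1$. It is even, $L\cdot\Lambda=(n-1)\Z$, and $L^\perp=\langle w_0,w_1\rangle$ has no vectors of square $-2$.

The vectors of degree $n-1$ are $D=(L+cw_0)/2+jw_1$ with $c$ odd. If $|c|\ge3$, then $4D^2\le144q^2-8L^2\le-16$. So the solutions of \eqref{eq D} are the vectors
$$
D_j=(L+w_0)/2+jw_1,\qquad|j|\le q,
$$
of square $4(q^2-j^2)$, together with the vectors $L-D_j$. We have $D_j\cdot(L-D_j)\ge6q^2$, so ($*$) holds, with $k=2q+1$.

The subgroup $R\subset\Z^{2q+1}$ consists of the arithmetic progressions. Hence $\Sha/\Sha^0\simeq\Z^{2q-1}$. The numbers $x\cdot D_j$ can form any real arithmetic progression. So the $2q+1$ vectors of the form $(0,\dots,0,1,\dots,1)$ with first entry $0$ are admissible. They are pairwise distinct modulo $R$, because an arithmetic progression with at least three terms, all in $\{0,1\}$, is constant. Theorem \ref{thm BM} now gives Theorem \ref{thm D}(2). \qed

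\end{document}
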